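\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{The Le Potier Theorem for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

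\begin{document}

\begin{abstract}
Consider an ample vector bundle on a projective manifold of dimension $n$
which, up to a line bundle, is associated with a representation $V$ of a
reductive group. We prove that its Dolbeault groups $H^{p,q}$ vanish as soon as
$p+q-n$ reaches the size of the largest Jordan block of a nilpotent element
acting on $V$. For every group, every representation and all large $n$, no other
bidegree is forced to vanish. The proof extends the Le Potier isomorphism to all
representations, as a spectral sequence whose multiplicities are Lusztig's
$q$-analogues of weight multiplicity. We also find the exact effect of stronger
ampleness on the last non-vanishing line; it is symmetric in $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $X$ be a smooth projective variety of dimension $n$, $L$
a line bundle on $X$, $G$ a connected reductive group with Lie algebra $\fg$,
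and $\PPP$ a principal $G$-bundle on $X$. A finite-dimensional representation
$V\neq0$ of $G$ gives a vector bundle $V_\PPP$. For a vector bundle $E$ we write
$$H^{p,q}(X,E)=H^q(X,\Omega^p_X\otimes E).$$

Le Potier \cite{LP1} proved that this group is zero if $E$ is ample and
$p+q-n\geq\operatorname{rank}E$. When the structure group is $G$, the rank is
replaced by the following invariant.

\begin{Def}
Let $\nu(V)$ be the largest integer $m$ such that $x^m\neq 0$ on $V$ for some
nilpotent element $x\in[\fg,\fg]$. Thus $\nu(V)+1$ is the largest size of a
Jordan block of such an element.
\end{Def}

\begin{thm}\label{main}
{\rm (a)} If $V_\PPP\otimes L$ is ample, then
$$H^{p,q}(X,V_\PPP\otimes L)=0\qquad\text{for}\quad p+q-n>\nu(V).$$

{\rm (b)} Conversely, let $0\leq p,q\leq n$ and $p+q-n\leq\nu(V)$. Assume either
that $n\geq2\nu(V)$, or that $p+q\leq 3n/2$ and $q<n$. Then there exist $X$ of
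dimension $n$, $\PPP$ and $L$ such that $V_\PPP\otimes L$ is ample and
$$H^{p,q}(X,V_\PPP\otimes L)\neq0.$$
\end{thm}

For $n\geq 2\nu(V)$ the set of bidegrees in which vanishing always holds is
therefore known exactly. For smaller $n$ we leave open what happens in the
bidegrees covered by neither (a) nor (b). Here are some values of $\nu$, next to
the bound $\dim V-1$ given by Le Potier's theorem; $h_G$ is the Coxeter number.
$$\begin{array}{l|l|l|l}
G&V&\dim V-1&\nu(V)\\ \hline
GL_e&\CC^e&e-1&e-1\\
SO_{2m}&\CC^{2m}&2m-1&2m-2\\
Spin_{2m}&\text{half-spin}&2^{m-1}-1&m(m-1)/2\\
E_6&\CC^{27}&26&16\\
E_7&\CC^{56}&55&27\\
\text{simple}&\fg&\dim G-1&2h_G-2
\end{array}$$

The group $GL_e$ has been studied by Peternell, Le Potier and Schneider
\cite{PLS}, Demailly \cite{Dem}, Manivel \cite{Man}, and Laytimi and Nahm
\cite{LN1,LN2,LN3}. For that group, part (a) follows from the theorem of
\cite{LN2} on tensor products of exterior powers and the dominance theorem of
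\cite{LN1}. That route depends on the fundamental representations being
minuscule, which happens only in type $A$. Our proof is the same in all types.
It rests on Theorem \ref{ss}, which requires no positivity. Non-vanishing groups
on Grassmannians appear in \cite{LP2,PLS,Dem,LN3}. The examples for (b)
interpolate between Grassmannians and compact quotients of their non-compact
duals.

Laytimi and Nahm \cite{LN3} showed that a stronger ampleness hypothesis gives
more vanishing when $p$ or $q$ is close to $n$. Let $\delta(x)$ be the largest
integer $m$ with $\binom m2\leq x$. Let $E$ have rank $e$, let $\alpha\geq0$ and
$1\leq\beta\leq e$, and put
$$r=\min\{\beta,\delta(n-p),\delta(n-q)\},\qquad
D=(r+\alpha)(e+\alpha-\beta)-\alpha(\alpha+1).$$
Their theorem gives $H^{p,q}(X,S^\alpha E\otimes\wedge^\beta E\otimes L)=0$ for
$p+q-n>D$, provided $S^{\alpha+\beta}E\otimes L$ is ample. Theorem \ref{top}
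below describes this phenomenon on the line $p+q-n=\nu(V)$ for every simple root
system. Together with our examples it shows that $D$ can never be lowered, which
\cite{LN3} verifies for one family of parameters with $p=n$.

\begin{corol}\label{hook}
Let $0\leq p,q\leq n$, $p+q-n=D$ and $n\geq2(r+\alpha)(e-\beta+r-1)$. Then there
exist $X$, $E$ and $L$ such that $S^{\alpha+\beta}E\otimes L$ is ample and
$$H^{p,q}(X,S^\alpha E\otimes\wedge^\beta E\otimes L)\neq0.$$
\end{corol}

\section{The Highest Weight Version of the Theorem}

Fix a maximal torus and a Borel subgroup $B$ containing it. We declare the roots
of $B$ to be negative. Let $\rho$ be half the sum of the positive roots. We
write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of simple roots, and
$\hgt(\lambda-\mu)$ for the number of terms in that sum. For $\lambda$ dominant,
$V_\lambda$ is the irreducible representation of highest weight $\lambda$, and
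$V_{\lambda^*}$ is its dual.

\begin{Not}
For a dominant weight $\mu$, let $P_\mu\supset B$ be the parabolic subgroup
whose Levi roots are those orthogonal to $\mu$. On $F_\mu=G/P_\mu$ the weight
$\mu$ defines a very ample line bundle $\LLL_\mu$ with
$H^0(F_\mu,\LLL_\mu)=V_\mu$. We put
$$Y_\mu=\PPP/P_\mu,\qquad L_\mu=(\PPP\times_G\LLL_\mu)\otimes L,\qquad
E_\mu=(V_\mu)_\PPP\otimes L.$$
So $L_\mu$ is a line bundle on $Y_\mu$ whose direct image on $X$ is $E_\mu$. We
also put
$$\nu(\mu)=\sum_{\gamma>0}\langle\mu,\gamma^\vee\rangle,\qquad
\varepsilon(\mu)=\sum_{\gamma>0}\max\{\langle\mu,\gamma^\vee\rangle-1,0\},$$
where $\gamma$ runs over the positive roots.
\end{Not}

Since $\nu$ takes the value $2$ on each simple root,
\begin{equation}\label{nu}
\nu(\lambda)-\nu(\mu)=2\hgt(\lambda-\mu),\qquad
\dim F_\mu=\nu(\mu)-\varepsilon(\mu).
\end{equation}

Recall from \cite{Kos} the principal homomorphism $SL_2\to G$. Its restriction
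to the diagonal torus is $\sum_{\gamma>0}\gamma^\vee$, and the orbit of its
nilpotent element is dense in the nilpotent cone. It follows that $\nu(V)$ is
the largest $k$ for which $S^k\CC^2$ occurs in the restriction of $V$, and that
$\nu(V_\lambda)=\nu(\lambda)$. Summands of an ample bundle are ample, so Theorem
\ref{main}(a) is equivalent to the following statement.

\begin{thm}\label{weight}
If $E_\lambda$ is ample, then $H^{p,q}(X,E_\lambda)=0$ for $p+q-n>\nu(\lambda)$.
\end{thm}

\begin{Def}
Define polynomials $\wp_t$ by
$\prod_{\gamma>0}(1-te^\gamma)^{-1}=\sum_\sigma\wp_t(\sigma)e^\sigma$. For
dominant $\lambda,\mu$, Lusztig's analogue of weight multiplicity \cite{Lus} is
$$m^\mu_\lambda(t)=\sum_jm^\mu_{\lambda,j}t^j
=\sum_{w}(-1)^{\ell(w)}\wp_t\bigl(w(\lambda+\rho)-\mu-\rho\bigr),$$
where $w$ runs over the Weyl group. For $GL_e$ it is the Kostka--Foulkes
polynomial.
\end{Def}

The formula shows that $m^\mu_\lambda=0$ unless $\mu\leq\lambda$, and that in
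the latter case $m^\mu_\lambda$ is monic of degree $\hgt(\lambda-\mu)$. Its
coefficients are non-negative; see Lemma \ref{broer}.

\begin{thm}\label{ss}
For all $\PPP$, $L$, $\lambda$ and $p$ there is a spectral sequence converging
to $H^{p,\bullet}(X,E_\lambda)$ whose first page, in total degree $q$, is
$$\bigoplus_{\mu\leq\lambda}\ \bigoplus_j\
H^{p-j,q-j}(Y_\mu,L_\mu)^{\oplus m^\mu_{\lambda,j}},$$
the first sum being over dominant weights.
\end{thm}

If $\lambda$ is minuscule there is only one term. For the standard
representation of $GL_e$ we recover the Le Potier isomorphism
$H^{p,q}(X,E)\simeq H^{p,q}({\mathbb P}(E),\OOO(1))$.

\begin{thm}\label{top}
Assume that the root system of $G$ is irreducible. Let $\lambda\leq\kappa$ be
dominant weights with $\nu(\lambda)>0$, and put $j=\hgt(\kappa-\lambda)$. If
$E_\kappa$ is ample, then
$$H^{p,q}(X,E_\lambda)\simeq H^{p+j,q+j}(X,E_\kappa)\qquad\text{for}\quad
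p+q-n=\nu(\lambda).$$
In particular this group is zero if $\min\{n-p,n-q\}<j$.
\end{thm}

Theorem \ref{main}(b), applied to $V_\kappa$, shows that the last condition is
optimal when $n\geq2\nu(\kappa)$.

\section{Some Technical Lemmas}

The first lemma carries the dominance theorem of \cite{LN1} over to $G$.

\begin{lem}\label{dom}
If $E_\lambda$ is ample and $\mu\leq\lambda$ is dominant, then $L_\mu$ is ample.
\end{lem}

\begin{proof}
The weight $\mu$ lies in the convex hull of the Weyl orbit of $\lambda$, so
$m\mu=w_1\lambda+\dots+w_m\lambda$ for some $m\geq1$. Let $[\sigma]$ be the
dominant conjugate of a weight $\sigma$. By the theorem of Kumar and Mathieu
\cite{Kum,Mat}, $V_{[\sigma+\tau]}$ occurs in $V_{[\sigma]}\otimes V_{[\tau]}$
for all $\sigma,\tau$. By induction $V_{m\mu}$ occurs in
$V_\lambda^{\otimes m}$. Hence $(V_{m\mu})_\PPP\otimes L^m$ is a summand of
$E_\lambda^{\otimes m}$, and is ample. The variety $Y_\mu$ embeds in its
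projective bundle, and $\OOO(1)$ restricts to $L_\mu^m$.
\end{proof}

The rest of this section concerns $G$ alone. Let $R=\CC[\fg]$, graded by degree.
A \emph{module} means a graded $R$-module with a compatible rational action of
$G$. It is \emph{free} if it has the form $R\otimes W$ with $W$ a graded
representation. Free modules are projective because $G$ is reductive.

A bounded complex $M$ of finitely generated modules is quasi-isomorphic to a
bounded complex $R\otimes W^\bullet$ of finitely generated free modules which is
minimal, that is, whose differential vanishes at $0\in\fg$. Then
$W^i=H^i(M\otimes^{\bf L}_R\CC)$. Let $\Sigma(M)$ be the set of highest weights
occurring in $W^\bullet$.

Let $\fn$ be the nilradical of $\fb=\operatorname{Lie}B$, and
$\fp_\mu=\operatorname{Lie}P_\mu$. For $\mu$ dominant, consider the modules
$$A_\mu=H^0(G\times_{P_\mu}\fp_\mu,\LLL_\mu),\qquad
N_\mu=H^0(G\times_B\fn,\LLL_\mu),$$
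where $\LLL_\mu$ is pulled back from $F_\mu$. They are finitely generated, since
both varieties are proper over $\fg$. In degree $0$ both are equal to $V_\mu$.

\begin{lem}[Broer \cite{Bro}, Hesselink \cite{Hes}]\label{broer}
For $\mu$ dominant, $\LLL_\mu$ has no higher cohomology on $G\times_B\fn$. The
multiplicity of $V_\lambda$ in the part of degree $j$ of $N_\mu$ is
$m^\mu_{\lambda,j}$.
\end{lem}

\begin{lem}\label{above}
The bundle $\LLL_\mu$ has no higher cohomology on $G\times_{P_\mu}\fp_\mu$. If
$V_\kappa$ occurs in $A_\mu$, then $\kappa\geq\mu$.
\end{lem}

\begin{proof}
Each $S^m\fb^*$ has a $B$-stable filtration whose quotients are sums of copies
of the $S^j\fn^*$. So Lemma \ref{broer} gives both assertions on
$G\times_B\fb$. The map $f:G\times_B\fb\to G\times_{P_\mu}\fp_\mu$ is a proper
surjection of smooth varieties of the same dimension. The trace therefore splits
$\OOO\to Rf_*\OOO$, and $f^*$ is injective on the cohomology of $\LLL_\mu$.
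\end{proof}

\begin{lem}\label{below}
All weights in $\Sigma(A_\mu)$ and in $\Sigma(N_\mu)$ are $\leq\mu$. The
representation $V_\mu$ occurs exactly once in the cohomology of
$A_\mu\otimes^{\bf L}_R\CC$, namely as the part of degree $0$ of $A_\mu$.
\end{lem}

\begin{proof}
Use the Koszul resolutions of the subbundles
$G\times_{P_\mu}\fp_\mu\subset F_\mu\times\fg$ and
$G\times_B\fn\subset G/B\times\fg$. By the two preceding lemmas, the cohomology
of $A_\mu\otimes^{\bf L}_R\CC$ and that of $N_\mu\otimes^{\bf L}_R\CC$ are
subquotients of
$$\bigoplus_i H^\bullet\bigl(G/B,\wedge^i(\fg/\fp_\mu)^*\otimes\LLL_\mu\bigr)
\quad\text{and}\quad
\bigoplus_i H^\bullet\bigl(G/B,\wedge^i(\fg/\fn)^*\otimes\LLL_\mu\bigr)$$
respectively. These homogeneous bundles are filtered by line bundles of weights
$\mu-\sigma$, with $\sigma$ a sum of distinct positive roots. By Bott's theorem
\cite{Bott}, every highest weight in their cohomology has the form
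$$\kappa=w\mu+w(\rho-\sigma)-\rho.$$
The Weyl group permutes the weights $\frac12\sum_{\gamma>0}\pm\gamma$, so
$w(\rho-\sigma)\leq\rho$. Also $w\mu\leq\mu$. Hence $\kappa\leq\mu$.

Equality forces $w\mu=\mu$ and $\sigma=\rho-w^{-1}\rho$, and then
$(\sigma,\mu)=0$ for an invariant inner product. In the case of $A_\mu$, the
weight $\sigma$ is a sum of $i$ roots each having positive product with $\mu$.
So $i=0$, and the term $i=0$ contributes one copy of $V_\mu$.
\end{proof}

For $M$ as above and $\mu$ dominant, define a complex of graded vector spaces
$$T^\mu(M)=(M\otimes^{\bf L}_RN_{\mu^*})^G=(W^\bullet\otimes N_{\mu^*})^G.$$
By Lemma \ref{broer}, the graded space $T^\mu(R\otimes V_\lambda)$ has
Poincar\'e polynomial $m^{\mu^*}_{\lambda^*}=m^\mu_\lambda$.

\begin{lem}\label{orth}
{\rm 1)} If no weight of $\Sigma(M)$ is $>\mu$, then
$H^iT^\mu(M)=\Hom_G(V_\mu,W^i)$.

{\rm 2)} $T^\mu(A_\kappa)$ is acyclic if $\kappa\neq\mu$.
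\end{lem}

\begin{proof}
1) The space $(V_\kappa\otimes N_{\mu^*})^G$ is zero unless $\kappa\geq\mu$. For
$\kappa=\mu$ it is a line, which involves only the part of degree $0$ of
$N_{\mu^*}$. Thus the terms of $T^\mu(M)$ are the spaces $\Hom_G(V_\mu,W^i)$,
and the differential is zero by minimality.

2) Suppose $T^\mu(A_\kappa)$ is not acyclic. Resolving $A_\kappa$, we find
$\sigma\in\Sigma(A_\kappa)$ with $\sigma\geq\mu$. So $\kappa\geq\mu$ by Lemma
\ref{below}. Resolving $N_{\mu^*}$ instead, we find $\sigma\leq\mu$ with
$(A_\kappa\otimes V_{\sigma^*})^G\neq0$. So $\kappa\leq\sigma\leq\mu$ by Lemma
\ref{above}.
\end{proof}

Number the dominant weights $\leq\lambda$ as $\mu_0,\dots,\mu_s=\lambda$, in
such a way that $\mu_i<\mu_l$ implies $i<l$.

\begin{prop}\label{filt}
There are submodules
$0=M_{-1}\subset M_0\subset\dots\subset M_s=R\otimes V_\lambda$ with
$$M_i/M_{i-1}\simeq U_{\mu_i}\otimes A_{\mu_i},$$
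where $U_\mu$ is a graded vector space with Poincar\'e polynomial
$m^\mu_\lambda$.
\end{prop}

On the level of characters this is the expansion of $V_\lambda$ in
Hall--Littlewood polynomials \cite{Lus,Kato}. Arguments of the same kind on the
nilpotent cone go back to Bezrukavnikov \cite{Bez}.

\begin{proof}
We prove the following by induction on $i$. Suppose that
$\Sigma(M)\subset\{\mu_0,\dots,\mu_i\}$ and that every $T^\mu(M)$ has cohomology
only in degree $0$. Then $M$ is quasi-isomorphic to a module having a filtration
with successive quotients $H^0T^{\mu_l}(M)\otimes A_{\mu_l}$, $l=0,\dots,i$. The
proposition is the case $M=R\otimes V_\lambda$.

For $i=-1$ the minimal complex is zero. Let $i\geq0$, put $\mu=\mu_i$ and
$U=H^0T^\mu(M)$, and take $M=R\otimes W^\bullet$ minimal. By Lemma \ref{orth},
$V_\mu$ occurs only in $W^0$, with isotypic component $U\otimes V_\mu$. The
projection onto this component extends to a map
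$R\otimes W^0\to U\otimes A_\mu$. By Lemma \ref{above}, no constituent of
$W^{-1}$ occurs in $A_\mu$. We have therefore defined a map of complexes, which
we complete to a triangle
$$M'\longrightarrow M\longrightarrow U\otimes A_\mu\longrightarrow M'[1].$$
Apply $\otimes^{\bf L}_R\CC$. By Lemma \ref{below} the middle map becomes an
isomorphism on the $V_\mu$-isotypic components, and
$\Sigma(M')\subset\{\mu_0,\dots,\mu_{i-1}\}$. By Lemma \ref{orth}, $T^\mu(M')$
is acyclic and $T^\kappa(M')\simeq T^\kappa(M)$ for $\kappa\neq\mu$. So the
induction hypothesis applies to $M'$. In particular $M'$ is a module, and the
triangle is a short exact sequence of modules.
\end{proof}

\section{Inverting the Borel--Le Potier Spectral Sequence}

The Borel--Le Potier spectral sequence expresses the cohomology of one line
bundle $L_\mu$ through that of many vector bundles on $X$. We use Proposition
\ref{filt} to go in the opposite direction. The link is the Chern--Weil
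construction.

Choose a $C^\infty$ reduction $\PPP_K$ of $\PPP$ to a maximal compact subgroup
$K$. The curvature $\Theta$ of its Chern connection is a $\bar\partial$-closed
$(1,1)$-form with values in $\fg_\PPP$. For a free module $R\otimes W$, where
$W=\bigoplus W_j$, put
$$\Phi^{p,q}(R\otimes W)=\bigoplus_j\AAA^{p-j,q-j}(X,(W_j)_\PPP\otimes L).$$
Here $\AAA$ denotes $C^\infty$ forms. If $W_j$ is infinite-dimensional, we take
the union over its finite-dimensional subrepresentations. For fixed $p$ this is
a complex under $\bar\partial$.

A morphism $R\otimes W\to R\otimes W'$ consists of equivariant polynomial maps
$\fg\to\Hom(W_j,W'_{l})$, homogeneous of degree $j-l$. Substituting $\Theta$
gives $\bar\partial$-closed forms of type $(j-l,j-l)$, and hence a map of
complexes
$\Phi^{p,\bullet}(R\otimes W)\to\Phi^{p,\bullet}(R\otimes W')$.
Substitution respects composition because $2$-forms commute. Thus
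$\Phi^{p,\bullet}$ is an additive functor.

\begin{Def}
For a finitely generated module $M$, choose a bounded complex $C$ of free
modules quasi-isomorphic to $M$. Let $\HH^{p,q}(M)$ be the $q$-th cohomology
group of the total complex of $\Phi^{p,\bullet}(C)$.
\end{Def}

Two choices of $C$ are homotopy equivalent, so the definition makes sense. A
short exact sequence of modules gives a long exact sequence in $q$. For a graded
vector space $U$ of finite dimension we have
\begin{equation}\label{shift}
\begin{aligned}
\HH^{p,q}(R\otimes V_\lambda)&=H^{p,q}(X,E_\lambda),\\
\HH^{p,q}(U\otimes M)&=\textstyle\bigoplus_jU_j\otimes\HH^{p-j,q-j}(M).
\end{aligned}
\end{equation}

\begin{prop}\label{flag}
$\HH^{p,q}(A_\mu)\simeq H^{p,q}(Y_\mu,L_\mu)$.
\end{prop}

\begin{proof}
Let $W^{i,j}$ be the space of $K$-finite forms in $\AAA^{i,j}(F_\mu,\LLL_\mu)$.
By complexification it is a rational representation of $G$. Give it internal
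degree $i$ and cohomological degree $j-i$. An element $x\in\fg$ defines a
holomorphic vector field on $F_\mu$. Contraction with this field is linear in
$x$, so it gives a morphism
$\iota:R\otimes W^{i,j}\to R\otimes W^{i-1,j}$. Put
$$C=\Bigl(R\otimes\bigoplus_{i,j}W^{i,j},\ \bar\partial_F+\iota\Bigr),$$
where $\bar\partial_F$ is the Dolbeault operator of $F_\mu$. In internal degree
$m$, this is the $K$-finite part of the Dolbeault resolution of the Koszul
complex
$$\cdots\to R_{m-1}\otimes\Omega^1_{F_\mu}\otimes\LLL_\mu
\to R_m\otimes\LLL_\mu ,$$
which resolves the homogeneous bundle $S^m\fp_\mu^*\otimes\LLL_\mu$. Passing to
$K$-finite forms does not change the cohomology: it is finite-dimensional, and
the isotypic projections commute with the differential. By Lemma \ref{above},
$C$ is quasi-isomorphic to $A_\mu$.

We have $Y_\mu=\PPP_K\times_KF_\mu$, and the Chern connection splits the tangent
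bundle of $Y_\mu$ into complex horizontal and vertical subbundles. Forms on
$Y_\mu$ thereby become forms on $X$ with values in forms on the fibre. In
particular the term of degree $q$ of $\Phi^{p,\bullet}(C)$, which is
$$\bigoplus_{i,j}\AAA^{p-i,q-j}(X,(W^{i,j})_\PPP\otimes L),$$
is a subspace of $\AAA^{p,q}(Y_\mu,L_\mu)$.

Under such a splitting, the exterior derivative is the sum of the vertical
derivative, the horizontal covariant derivative, and contraction with the
vertical vector field given by the curvature \cite[Proposition 10.1]{BGV}. Since
$\Theta$ has type $(1,1)$, only the $(1,0)$-part of this vector field
contributes to $\bar\partial$. Hence, with the appropriate sign convention for
$\iota$,
$$\bar\partial_{Y_\mu}=\bar\partial_F+\bar\partial_X+\iota(\Theta).$$
This is the total differential of $\Phi^{p,\bullet}(C)$, which is therefore a
subcomplex of $\AAA^{p,\bullet}(Y_\mu,L_\mu)$.

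Filter both complexes by the total degree of forms in the direction of $X$. The
filtration is finite, and the differential on the graded pieces is
$\bar\partial_F$. The Green operator of a $K$-invariant metric on the fibre acts
on both complexes. It identifies both first pages with the forms on $X$ with
values in $H^{\bullet,\bullet}(F_\mu,\LLL_\mu)_\PPP\otimes L$. So the inclusion
is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Choose a free resolution of $R\otimes V_\lambda$ compatible with the filtration
of Proposition \ref{filt}, and apply $\Phi^{p,\bullet}$. By \eqref{shift} and
Proposition \ref{flag}, the spectral sequence of the resulting filtered complex
has the stated first page and limit.
\end{proof}

\section{Proof of the Vanishing Theorems}

Suppose that $L_\mu$ is ample for all dominant $\mu\leq\lambda$. By Lemma
\ref{dom} this holds under the hypotheses of Theorem \ref{weight} and under
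those of Theorem \ref{top}. The Akizuki--Nakano theorem \cite{AN} and
Proposition \ref{flag} give $\HH^{p,q}(A_\mu)=0$ for $p+q>n+\dim F_\mu$. The top
degree of $U_\mu$ is $\hgt(\lambda-\mu)$, and \eqref{nu} gives
$$\dim F_\mu+2\hgt(\lambda-\mu)=\nu(\lambda)-\varepsilon(\mu).$$
Therefore
\begin{equation}\label{est}
\HH^{p,q}(U_\mu\otimes A_\mu)=0\qquad\text{for}\quad
p+q-n>\nu(\lambda)-\varepsilon(\mu).
\end{equation}
When $p+q-n=\nu(\lambda)-\varepsilon(\mu)$, only the part of top degree of
$U_\mu$ contributes. This part is a line, because $m^\mu_\lambda$ is monic.

\begin{proof}[Proof of Theorem \ref{weight}]
Since $\varepsilon(\mu)\geq0$, \eqref{est} shows that the first page in Theorem
\ref{ss} is zero for $p+q-n>\nu(\lambda)$.
\end{proof}

Now let the root system be irreducible. Let $\theta$ be the dominant short root,
so that $\theta^\vee$ is the highest coroot. Call a weight \emph{central} if it
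is orthogonal to all coroots. We use two standard facts \cite{Ste}. Each coset
of the root lattice has a smallest dominant weight $\omega$, and this is the
only dominant weight in the coset with $\varepsilon=0$. If $\omega$ is central,
the smallest of the other dominant weights in the coset is $\omega+\theta$.

\begin{lem}\label{one}
A dominant weight $\mu$ has $\varepsilon(\mu)=1$ if and only if $\mu-\theta$ is
central.
\end{lem}

\begin{proof}
For a positive root $\gamma\neq\theta$ we have
$\langle\theta,\gamma^\vee\rangle\in\{0,1\}$. So $\varepsilon(\theta)=1$.
Conversely, if $\varepsilon(\mu)=1$, then $\langle\mu,\theta^\vee\rangle=2$ and
$\mu$ has value at most $1$ on every other positive coroot. If
$\langle\theta,\gamma^\vee\rangle=1$, then $\theta^\vee-\gamma^\vee$ is a
positive coroot, which forces $\langle\mu,\gamma^\vee\rangle=1$. Hence
$\mu-\theta$ is dominant. It vanishes on the highest coroot, so it is central.
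\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\omega$ be the smallest dominant weight in the coset of $\kappa$. Fix
integers $p_0,q_0$ with $p_0+q_0=n+\nu(\omega)$. For a dominant
$\lambda\leq\kappa$ with $\nu(\lambda)>0$, put
$$h=\hgt(\lambda-\omega),\qquad p=p_0+h,\qquad q=q_0+h,$$
so that $p+q-n=\nu(\lambda)$. We must show that $H^{p,q}(X,E_\lambda)$ does not
depend on $\lambda$. By \eqref{est}, a weight $\mu$ with $\varepsilon(\mu)\geq2$
contributes neither in bidegree $(p,q)$ nor in bidegree $(p,q-1)$.

Suppose $\omega$ is not central. By Lemma \ref{one}, every $\mu_i$ other than
$\mu_0=\omega$ has $\varepsilon\geq2$. So
$$H^{p,q}(X,E_\lambda)\simeq\HH^{p,q}(M_0)\simeq\HH^{p_0,q_0}(A_\omega),$$
as required.

Suppose $\omega$ is central. Then $\lambda\neq\omega$, so $h>0$,
$\mu_0=\omega$ and $\mu_1=\omega+\theta$. The other $\mu_i$ have
$\varepsilon\geq2$, hence $H^{p,q}(X,E_\lambda)\simeq\HH^{p,q}(M_1)$. By
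\eqref{est} for $\mu_1$, this is the cokernel of the connecting map
$$\HH^{p,q-1}(U_{\mu_1}\otimes A_{\mu_1})\longrightarrow
\HH^{p,q}(U_\omega\otimes A_\omega).$$
Only the top lines of $U_{\mu_1}$ and $U_\omega$ contribute to these two groups.
Pull back the extension $M_1$ to the first line and push it out to the second.
With $g=\hgt\theta$, we obtain a class
$$c_\lambda\in\Ext^1(A_{\mu_1},A_\omega(-g)),$$
where $(-g)$ raises degrees by $g$. The class depends only on $G$ and $\lambda$,
and $H^{p,q}(X,E_\lambda)$ is the cokernel of
\begin{equation}\label{conn}
c_\lambda:\HH^{p_0+g,q_0+g-1}(A_{\mu_1})\longrightarrow\HH^{p_0,q_0}(A_\omega).
\end{equation}

This class is not zero. Indeed, take $X$ to be a point and $p_0=q_0=0$. Then the
target of \eqref{conn} is a line, while the cokernel $H^{h,h}(X,E_\lambda)$
vanishes.

Finally, the group $\Ext^1$ has dimension at most one. Proposition \ref{filt}
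for the weight $\mu_1$ gives a presentation
$$0\to U\otimes A_\omega\to R\otimes V_{\mu_1}\to A_{\mu_1}\to0,$$
where $U$ has top degree $g$ and $\dim U_g=1$. So $\Ext^1$ is a quotient of
$\Hom(U\otimes A_\omega,A_\omega(-g))$. Since $A_\omega=R\otimes V_\omega$ is
free of rank one, this space is the line $U_g^*$.

Thus the classes $c_\lambda$ are non-zero multiples of one another, and the maps
\eqref{conn} all have the same cokernel.
\end{proof}

\section{Optimality}

The principal $SL_2$ will reduce Theorem \ref{main}(b) to bundles of rank two.
Say that $(n,p,q;k)$ is \emph{realized} if there are a smooth projective $X$ of
dimension $n$, a nef bundle $E$ of rank two and an ample line bundle $M$ with
$$H^{p,q}(X,S^kE\otimes M)\neq0.$$

\begin{lem}\label{shimura}
For $0\leq d\leq k$, the quadruple $(k+d,d,k+d;k)$ is realized.
\end{lem}

\begin{proof}
For $k=0$ take a point. Otherwise give $\CC^{2+k}$ a hermitian form of signature
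$(2,k)$. The positive $2$-planes form a bounded symmetric domain of dimension
$2k$. Let $Z$ be its quotient by a torsion-free cocompact lattice in $SU(2,k)$;
such lattices exist by \cite{Bor}. The canonical bundle of $Z$ is ample.

The tautological subbundle $E$ and quotient bundle $Q$ descend to $Z$, and
$\Omega^1_Z=E\otimes Q^*$. Put $M=\det E\simeq\det Q^*$. Then $K_Z=M^{k+2}$, so
$M$ is ample. The flat hermitian form is positive on $E$ and negative on
$E^\perp$. The curvature formula for a subbundle then shows that $E$ is
Griffiths semipositive, hence nef.

By the Cauchy formula, $S^kE\otimes M=S^kE\otimes\wedge^kQ^*$ is a summand of
$\Omega^k_Z$. A non-zero alternating $k$-form stays non-zero on a general
subspace of dimension $k+d$. So on a general complete intersection $X\subset Z$
of dimension $k+d$ we get a non-zero map $S^kE\otimes M\to\Omega^k_X$. Serre
duality gives $H^{d,k+d}(X,S^kE\otimes M)\neq0$.
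\end{proof}

\begin{lem}\label{step}
If $(n,p,q;d)$ is realized and $d=p+q-n$, then $(n+2,p+2,q+1;k)$ is realized for
every $k>d$.
\end{lem}

\begin{proof}
Let $X,E,M$ realize $(n,p,q;d)$. Let $\pi:Y\to X$ be the bundle of lines in
$W=E\oplus\OOO_X$, and $H\subset Y$ the divisor of lines contained in $E$. We
omit $\pi^*$ from the notation. The tautological line bundle is $\OOO(-H)$, and
the quotient $E'=W/\OOO(-H)$ is nef of rank two. There is an exact sequence
\begin{equation}\label{euler}
0\to S^{k-1}W(-H)\to S^kW\to S^kE'\to0.
\end{equation}

Put $\mathcal F=\Omega^{p+2}_Y(\log H)$. It is filtered by the bundles
$\Omega_X^{p+2-i}\otimes\Omega^i_{Y/X}(\log H)$ for $i=0,1,2$. On a fibre,
$\Omega^i_{Y/X}(\log H)$ is a sum of copies of $\OOO_{{\mathbb P}^2}(-i)$. Hence
$$R\pi_*\mathcal F=\Omega_X^{p+2},\qquad
R\pi_*\mathcal F(-H)=\Omega^p_X[-2].$$
Tensoring \eqref{euler} with $\mathcal F\otimes M$, we get an exact sequence
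\begin{multline*}
H^{q+1}(Y,\mathcal F\otimes S^kE'\otimes M)\to H^{p,q}(X,S^{k-1}W\otimes M)\\
\to H^{p+2,q+2}(X,S^kW\otimes M).
\end{multline*}
It is equivariant for the action of $\CC^*$ which scales $E$. The part of weight
$d$ of the middle term is $H^{p,q}(X,S^dE\otimes M)\neq0$. That of the last term
is $H^{p+2,q+2}(X,S^dE\otimes M)$, which is zero by Theorem \ref{weight}. So the
first term contains a class $\xi\neq0$. By Serre duality there is a class
$$\eta\in H^{n-q+1}\bigl(Y,\Omega^{n-p}_Y(\log H)(-H)\otimes
(S^kE'\otimes M)^*\bigr)$$
with $\xi\cup\eta\neq0$ in $H^{n+2}(Y,K_Y)$.

It remains to remove the logarithmic poles. Choose $m\geq2$ such that $M^m(H)$
is ample on $Y$. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}
there is a finite surjection $f:X'\to Y$ with $f^*H=mH'$, where $X'$ and $H'$
are smooth. The line bundle $M'=f^*M\otimes\OOO(H')$ is ample. Pull-back of
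forms gives maps
$$f^*\Omega^i_Y(\log H)\to\Omega^i_{X'}(H'),\qquad
f^*\bigl(\Omega^i_Y(\log H)(-H)\bigr)\to\Omega^i_{X'}(-H').$$
Thus $\xi$ and $\eta$ pull back to Dolbeault classes with values in
$S^kf^*E'\otimes M'$ and in its dual. Their product is
$f^*(\xi\cup\eta)\neq0$. So $H^{p+2,q+1}(X',S^kf^*E'\otimes M')\neq0$.
\end{proof}

\begin{prop}\label{ranktwo}
Let $0\leq p,q\leq n$ and $1\leq p+q-n\leq k$. Assume either that $n\geq2k$, or
that $p+q\leq3n/2$ and $q<n$. Then $(n,p,q;k)$ is realized.
\end{prop}

\begin{proof}
Put $a=n-p$, $b=n-q$ and $d=p+q-n$, so that $n=a+b+d$. In both cases
$a+b\geq d$.

Let $C$ be a curve of genus two. Both $H^{1,0}(C,K_C)$ and $H^{0,1}(C,K_C)$ are
non-zero. Replacing $X$ by $X\times C$ and $M$ by $M\boxtimes K_C$, we may
therefore raise either $a$ or $b$ by one, keeping $d$ and $k$ fixed.

If $b=0$, then $n\geq2k$, so $a\geq k$. Lemma \ref{shimura} settles the case
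$a=k$, and we then raise $a$.

If $b\geq1$, write $d=a_0+b_0$ with $0\leq a_0\leq a$ and $1\leq b_0\leq b$. By
Lemma \ref{shimura}, $(2a_0,a_0,2a_0;a_0)$ is realized. Apply Lemma \ref{step}
$b_0-1$ times, raising the last entry by one each time, and then once more with
the given $k$. This realizes $(2d,2d-a_0,2d-b_0;k)$. Finally raise $a_0$ to $a$
and $b_0$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
If $p+q\leq n$, take $X=C^n$ with $C$ as above, $\PPP$ trivial and $L=K_X$, and
use the K\"unneth formula.

Otherwise put $k=\nu(V)$, and let $X,E,M$ realize $(n,p,q;k)$. Pull-back by a
finite surjection of smooth projective varieties is injective on Dolbeault
groups, by Serre duality. After a Bloch--Gieseker covering
\cite[Theorem 4.1.10]{Laz} we may thus assume that $\det E=\Lambda^2$ for a line
bundle $\Lambda$, which is nef. Then $E\otimes\Lambda^{-1}$ defines a principal
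$SL_2$-bundle. Let $\PPP$ be its extension by the principal homomorphism
$SL_2\to G$, and let $L=M\otimes\Lambda^k$. As a representation of $SL_2$ we
have $V=\bigoplus_iS^{k_i}\CC^2$ with $\max k_i=k$. Hence
$$V_\PPP\otimes L=\bigoplus_iS^{k_i}E\otimes\Lambda^{k-k_i}\otimes M.$$
Every summand is ample, and one of them is $S^kE\otimes M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hook}]
Put $u=e-\beta+r-1$, $k=(r+\alpha)u$ and $j=\binom r2$. Then
$$D=(r+\alpha)(e-\beta)+\alpha(r-1)=k-2j.$$
If $D=0$, take $X=C^n$, $E$ trivial and $L=K_X$. Suppose $D>0$, so that
$u\geq1$. The definition of $r$ gives $p+j\leq n$ and $q+j\leq n$, and by
hypothesis $n\geq2k$. By Proposition \ref{ranktwo}, $(n,p+j,q+j;k)$ is realized
by a nef bundle $E_0$ and an ample line bundle $L$.

The bundle $F=S^uE_0$ is nef of rank $u+1\geq r$, and $S^kE_0$ is a summand of
$S^{r+\alpha}F$. So $H^{p+j,q+j}(X,S^{r+\alpha}F\otimes L)\neq0$. Apply Theorem
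\ref{top} to $GL_{u+1}$ and the partitions $\kappa=(r+\alpha)$ and
$\lambda=(\alpha+1,1^{r-1})$. Here $\hgt(\kappa-\lambda)=j$ and
$\nu(\lambda)=D$. We obtain $H^{p,q}(X,\SSS_\lambda F\otimes L)\neq0$, where
$\SSS_\lambda$ is the Schur functor.

Let $E=F\oplus\OOO_X^{\beta-r}$. It is nef of rank $e$, so
$S^{\alpha+\beta}E\otimes L$ is ample. The bundle $\SSS_\lambda F$ is a summand
of $S^\alpha F\otimes\wedge^rF$, which is a summand of
$S^\alpha E\otimes\wedge^\beta E$.
\end{proof}

\end{document}
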